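\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\Gout}{\Gamma_{\mathrm{out}}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}

\title{Nonlinear ultrasound imaging with arbitrary partial data\\ and in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for the Westervelt equation when waves are sent from one open subset of the boundary and recorded on another. We prove that the Dirichlet-to-Neumann map determines the coefficient of nonlinearity at every point that a signal can visit on its way from the first set to the second, and that this region is optimal. The two sets may be arbitrarily small and disjoint, and nothing is assumed about the geodesics or the convexity of the boundary. The proof uses only the second order linearization, and combines the rectification of oscillating waves with unique continuation. We also recover the wave speed: in optimal time if the two sets coincide, and in a longer explicit time for arbitrary sets if the nonlinearity does not vanish at the source.
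\end{abstract}

\section{Introduction}\label{sec:intro}

An ultrasound wave interacts with itself as it travels. The strength of this interaction varies from one tissue to another and is increased by contrast agents, which makes it a useful quantity to image. In practice the transducers cover a small part of the surface of the body, the body is not convex, and the medium may focus or trap rays. The purpose of this paper is to show that none of these features is an obstruction to uniqueness.

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary. The pressure $p$ is modeled by the lossless Westervelt equation
\begin{equation}\label{eq:main}
\begin{aligned}
c^{-2}\partial_t^2p-\Delta p-\partial_t^2(\beta p^2)&=0&&\text{in }(0,T)\times\Omega,\\
p&=f&&\text{on }(0,T)\times\partial\Omega,\\
p=\partial_tp&=0&&\text{on }\{t=0\}.
\end{aligned}
\end{equation}
The wave speed $c=c(x)>0$ is smooth on $\Ob$. The coefficient of nonlinearity $\beta=\beta(t,x)$ is real and smooth on $[0,T]\times\Ob$. The classical case is $\beta=\beta(x)$, but dependence on time causes no extra difficulty.

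Fix nonempty open sets $\Gin,\Gout\subset\partial\Omega$. The partial Dirichlet-to-Neumann (DtN) map is
\[
\Lambda_{c,\beta}f=\partial_\nu p|_{(0,T)\times\Gout},\qquad f\in C_c^\infty((0,\infty)\times\Gin)\ \text{real and small},
\]
where $\nu$ is the Euclidean outer unit normal. We write $\Lambda_{c_1,\beta_1}=\Lambda_{c_2,\beta_2}$ if the two maps agree for all $f$ that are small enough in some $C^k$ norm. Let $d$ be the travel time, that is, the infimum of the lengths of paths in $\Ob$ for the metric $g=c^{-2}\mathrm{d}x^2$. Put
\[
\din=d(\cdot,\Gin),\qquad\dout=d(\cdot,\Gout),\qquad
\D=\{(t,x)\in\R\times\Omega:\ \din(x)<t<T-\dout(x)\}.
\]

Acosta, Uhlmann and Zhai \cite{AUZ} proved that the full DtN map determines $\beta(x)$ when $c$ is known. They assume that $(\Omega,g)$ is non-trapping with strictly convex boundary, that $T$ exceeds the length of every geodesic, and that either there are no conjugate points or a foliation condition holds. Their proof passes from the second order linearization to a weighted geodesic ray transform. Ray transforms also underlie the weakly nonlinear approach of \cite{ES}, the stability estimates of \cite{W}, and the results on third order acoustic models in \cite{QXYZ,FQZZ}.

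A second group of results rests on the interaction of three or more waves, following Kurylev, Lassas and Uhlmann \cite{KLU}. The closest to ours is due to Uhlmann and Zhang \cite{UZ}. They allow conjugate points, higher powers of $p$ and time-dependent coefficients, including $c$. They use data on the whole boundary, a convex boundary, a nonlinearity that vanishes at no point, and the fourth order linearization. For semilinear equations, Liu and Wang \cite{LW} recover terms of order three and higher from an arbitrarily small part of the boundary. Feizmohammadi, Lassas and Oksanen \cite{FLO} treat disjoint interior sources and receivers. Chen, Lu and Zhang \cite{CLZ} recover general nonlinearities from local interior data in the absence of cut points, using four waves for the quadratic term.

Our main result has no hypothesis on $\Omega$, $c$, $\beta$, $\Gin$, $\Gout$ or $T$ beyond those already stated.

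\begin{theorem}\label{thm:main}
If $\Lambda_{c,\beta_1}=\Lambda_{c,\beta_2}$, then $\beta_1=\beta_2$ in $\D$. More precisely, the second order linearizations of the two maps at $f=0$ coincide if and only if $\beta_1=\beta_2$ in $\D$.

Conversely, if $\supp(\beta_1-\beta_2)$ does not meet $\{\din(x)\le t\le T-\dout(x)\}$, then $\Lambda_{c,\beta_1}=\Lambda_{c,\beta_2}$.
\end{theorem}

In particular, a time-independent $\beta$ is determined on $\{\din+\dout<T\}$. With
\[
T_*=\max_{\Ob}\,(\din+\dout),
\]
it is determined in all of $\Ob$ if $T>T_*$, and it is not if $T<T_*$. For full data $T_*=2\max d(\cdot,\partial\Omega)$, which is at most the supremum of the lengths of the geodesics. So Theorem \ref{thm:main} contains the theorem of \cite{AUZ}. It also applies to points in the shadow of an obstacle, where the fastest path from $\Gin$ creeps along the boundary. Higher powers of $p$ are treated in Remark \ref{rem:higher}.

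The wave speed need not be known in advance.

\begin{theorem}\label{thm:speed}
Suppose that $\Lambda_{c_1,\beta_1}=\Lambda_{c_2,\beta_2}$, and define $d$ and $\D$ using $c_1$.
\begin{enumerate}
\item[(a)] If $\Gin=\Gout=\Gamma$, then $c_1=c_2$ on $\{d(x,\Gamma)<T/2\}$ and $\beta_1=\beta_2$ in $\D$.
\item[(b)] Let $\Gin,\Gout$ be arbitrary. Suppose that $\beta_1$ has no zeros on $(0,T)\times\Gamma$ for some nonempty open $\Gamma\subset\Gin$, and let $T_\Gamma=T-\sup_\Gamma\dout$. Then $c_1=c_2$ on $\{d(x,\Gamma)<T_\Gamma/2\}$. If $T_\Gamma>2\max_{\Ob}d(\cdot,\Gamma)$, then $c_1=c_2$ in $\Ob$ and $\beta_1=\beta_2$ in $\D$.
\end{enumerate}
\end{theorem}

For example, suppose that $\beta$ is independent of time and nonzero at one point of $\Gin$, and that $T>3\max d(x,x')$. Then $\Lambda_{c,\beta}$ determines both $c$ and $\beta$ everywhere. The statement about $c$ in (a) belongs to the boundary control method \cite{B87,B97,KKL}. Part (b) depends on the nonlinearity: for the linear equation with disjoint $\Gin$ and $\Gout$, the uniqueness results known to us need additional hypotheses, such as the spectral condition in \cite{LO}. We do not claim that the time in (b) is optimal.

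The proof of Theorem \ref{thm:main} inverts no ray transform. The product of a narrow high frequency beam with its complex conjugate does not oscillate, and acts as a source concentrated on one ray. This is the mechanism of Westervelt's parametric array \cite{West}. The zeroth harmonic was used in an inverse problem for semilinear equations in Euclidean space by S\'a Barreto and Stefanov \cite{SS}. We show by Tataru's theorem \cite{T} that a source on a ray cannot be inaudible on $\Gout$, so that $\beta$ is determined along short rays. A second use of unique continuation moves the sources into the region where $\beta$ has been determined, in the spirit of the local iteration in \cite{KKL}. Because this step loses no time, it can be repeated along any path.

Section \ref{sec:wp} recalls what we need about the direct problem, and Section \ref{sec:lin} reduces Theorem \ref{thm:main} to an integral identity. The theorem is proved in Section \ref{sec:proof}. Section \ref{sec:speed} deals with the wave speed, and Section \ref{sec:concl} lists what is left open.

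\section{Well-posedness and unique continuation}\label{sec:wp}

Let $k\ge5$. If $f$ vanishes near $t=0$ and $\|f\|_{C^{k+1}}$ is small enough, then \eqref{eq:main} has a unique small solution in $\bigcap_{j\le k}C^j([0,T];H^{k-j}(\Omega))$, of norm at most $C\|f\|_{C^{k+1}}$. This is \cite[Theorem 2.1]{AUZ}, which is based on \cite{DH}. Dependence of $\beta$ on $t$ only adds lower order terms; see also \cite[Section 2]{UZ}. Difference quotients of solutions satisfy linear hyperbolic equations. By the energy estimates, $p$ is therefore differentiable with respect to parameters in $f$, with a fixed loss of regularity for each differentiation. We use only a bounded number of derivatives of $p$, so we fix $k$ large and call $p$ smooth.

Extend $c$ to a smooth positive function on $\R^3$ that is constant outside a compact set. Let $\iota>0$ be the injectivity radius of $(\R^3,g)$, and put
\[
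P=c^{-2}\partial_t^2-\Delta,\qquad\Psi(t,x)=t+\dout(x).
\]
The distance $d$ is unchanged if paths are required to lie in $\Omega$ except for their endpoints.

Suppose that $Pu=F$ in $\R\times\Omega$, that $u=f$ on the boundary, and that $u=0$ for large negative $t$. By finite speed of propagation, every $(t,x)\in\supp u$ satisfies $t\ge t'+d(x,x')$ for some $(t',x')\in\supp F\cup\supp f$. In particular, if $\Psi\ge T'$ on $\supp F\cup\supp f$, then $\Psi\ge T'$ on $\supp u$.

For $f\in C_c^\infty((0,\infty)\times\Gin)$, let $u^f$ be the solution of $Pu=0$ with boundary value $f$ that vanishes for $t\le0$. For
\[
h\in\mathcal H_{T'}:=C_c^\infty((-\infty,T')\times\Gout),
\]
let $v^h$ be the solution of $Pv=0$ with boundary value $h$ that vanishes for $t\ge T'$. Then
\begin{equation}\label{eq:supp}
u^f=0\ \text{ where }t\le\din(x),\qquad v^h=0\ \text{ where }\Psi\ge T'.
\end{equation}

We use Tataru's theorem \cite{T} in its global form; see \cite[Chapter 3]{KKL}. For an open set $O\subset\R^3$, let $d_O$ be the infimum of the $g$-lengths of paths in $O$.

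\begin{theorem}[Tataru]\label{thm:ucp}
Let $V\subset O\subset\R^3$ be nonempty open sets and $-\infty\le t_-<t_+\le\infty$. Suppose that $w\in L^2_{\mathrm{loc}}((t_-,t_+)\times O)$ solves $Pw=0$ and vanishes on $(t_-,t_+)\times V$. Then $w=0$ where $t_-+d_O(x,V)<t<t_+-d_O(x,V)$.
\end{theorem}

The case of $L^2_{\mathrm{loc}}$ solutions follows from the smooth case, because a solution mollified in $t$ is smooth by elliptic regularity. Note also that a solution in $\Omega$ with zero Cauchy data on an open part of the boundary remains a solution when it is extended by zero across that part. The theorem then applies with $V$ outside $\Ob$.

\section{Second order linearization}\label{sec:lin}

For use in Section \ref{sec:speed}, we linearize at an arbitrary small boundary value $f_0$. Let $p$ be the corresponding solution of \eqref{eq:main}, and put
\[
\kappa=c^{-2}-2\beta p>0,\qquad\mathcal Lu=\partial_t^2(\kappa u)-\Delta u .
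\]
Consider the solution with boundary value $f_0+\epsilon f+\epsilon'f'$. Its first derivatives $u,u'$ at $\epsilon=\epsilon'=0$ solve $\mathcal Lu=\mathcal Lu'=0$ with boundary values $f,f'$. Its mixed second derivative $U$ solves $\mathcal LU=2\partial_t^2(\beta uu')$ with zero boundary value. All three vanish near $t=0$.

For $h\in\mathcal H_T$, let $v$ solve $\kappa\partial_t^2v-\Delta v=0$ with boundary value $h$ and $v=0$ near $t=T$. Green's formula gives
\begin{align}
\int_0^T\!\!\int_{\Gout}D\Lambda(f_0)[f]\,h\dd S\dd t&=\int_0^T\!\!\int_{\Gin}f\,\partial_\nu v\dd S\dd t,\label{eq:first}\\
\int_0^T\!\!\int_{\Gout}D^2\Lambda(f_0)[f,f']\,h\dd S\dd t&=-2\int_0^T\!\!\int_\Omega\beta\,uu'\,\partial_t^2v\dd x\dd t.\label{eq:second}
\end{align}
We extend these identities to complex $f,f'$ by linearity. For $f_0=0$ they hold with $u=u^f$, $u'=u^{f'}$ and $v=v^h$; compare \cite[Section 3]{AUZ}.

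Integrating twice backward from $t=T$, we see that for each $h\in\mathcal H_T$ there is $\tilde h\in\mathcal H_T$ with $\partial_t^2\tilde h=h$ for $t\ge0$. Then
\begin{equation}\label{eq:antider}
\partial_t^2v^{\tilde h}=v^h\qquad\text{for }t\ge0 .
\end{equation}
So the uniqueness statement in Theorem \ref{thm:main} follows from the next proposition, applied to $b=\beta_1-\beta_2$.

\begin{proposition}\label{prop:key}
Let $b\in C^\infty([0,T]\times\Ob)$, and write
\[
I(u,u',h)=\int_0^T\!\!\int_\Omega b\,uu'\,v^h\dd x\dd t .
\]
If $I(u^f,u^{f'},h)=0$ for all $f,f'\in C_c^\infty((0,\infty)\times\Gin)$ and all $h\in\mathcal H_T$, then $b=0$ in $\D$.
\end{proposition}

\section{Proof of the main theorem}\label{sec:proof}

Fix $b$ as in Proposition \ref{prop:key}. We shall move the sources from $\Gin$ into the interior, so we need a notation for both kinds of source. Let $\tau\ge0$, and let $S$ be either $\Gin$ or an open subset of $\Omega$. Define $\mathcal U(S,\tau)$ as the space of complex functions $u$ that vanish for $t\le\tau$ and satisfy
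\[
\begin{aligned}
Pu&=0,& u|_{\R\times\partial\Omega}&\in C_c^\infty((\tau,\infty)\times S),&&\text{if }S=\Gin,\\
Pu&\in C_c^\infty((\tau,\infty)\times S),& u|_{\R\times\partial\Omega}&=0,&&\text{if }S\subset\Omega.
\end{aligned}
\]
These functions vanish where $t\le\tau+d(x,S)$. We call $(S,\tau)$ \emph{silent} if $I(u,u',h)=0$ for all $u,u'\in\mathcal U(S,\tau)$ and all $h\in\mathcal H_T$. By hypothesis, $(\Gin,0)$ is silent.

\subsection{Sources supported on a curve}

A source supported in an open set may radiate nothing. The first lemma shows that this cannot happen for a source supported on a curve.

\begin{lemma}\label{lem:wire}
Let $K\subset\Ob$ be a smooth compact arc with at most one point on $\partial\Omega$, and let $\mu$ be a finite complex measure with compact support in $\R\times K$. If $\int v^h\dd\mu=0$ for all $h\in\mathcal H_{T'}$, then $\mu=0$ in $(\R\times\Omega)\cap\{\Psi<T'\}$.
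\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty((0,\infty))$ and define
\[
\varphi_\rho(t,x)=\int\varphi(t+s,x)\rho(s)\dd s,\qquad\mu_\rho(\varphi)=\int\varphi_\rho\dd\mu .
\]
For $h\in\mathcal H_{T'}$ we have $h_\rho\in\mathcal H_{T'}$ and $(v^h)_\rho=v^{h_\rho}$. Hence $\mu_\rho(v^h)=0$.

We first construct the wave radiated by $\mu_\rho$ as an $L^2$ function. Let $Q=(-\infty,T')\times\Omega$. For $\Phi\in L^2(Q)$, extended by zero to $t\ge T'$, let $\varphi=G\Phi$ solve $P\varphi=\Phi$ with zero boundary value and $\varphi=0$ for $t\ge T'$. Then $\varphi_\rho(t)\in H_0^1(\Omega)$ and
\[
\Delta\varphi_\rho=c^{-2}\varphi_{\rho''}-\Phi_\rho .
\]
By the energy estimate and elliptic regularity, $\varphi_\rho$ is continuous in $t$ with values in $H^2(\Omega)$, and bounded by $C\|\Phi\|_{L^2(Q)}$ on compact time intervals. Since $H^2(\Omega)\subset C(\Ob)$, there is $w\in L^2(Q)$ with
\[
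\int_Qw\,\Phi\dd x\dd t=\mu_\rho(G\Phi),\qquad\Phi\in L^2(Q).
\]

Let $y\in\Gout\setminus K$. Take a ball $B$ centered at $y$ with $B\cap K=\emptyset$ and $B\cap\partial\Omega\subset\Gout$. Put $O=\Omega\cup B$ and extend $w$ by zero. If $\varphi\in C_c^\infty((-\infty,T')\times O)$, then its trace $h$ on $\R\times\partial\Omega$ belongs to $\mathcal H_{T'}$, and $G(P\varphi)=\varphi-v^h$. Therefore
\[
\int w\,P\varphi\dd x\dd t=\mu_\rho(\varphi)-\mu_\rho(v^h)=\mu_\rho(\varphi).
\]
Thus $Pw=\mu_\rho$ in $(-\infty,T')\times O$. In particular $Pw=0$ over $O\setminus K$, and $w=0$ over $V=B\setminus\Ob$.

In dimension three, a path with endpoints off $K$ can be made to miss $K$ by an arbitrarily $C^1$-small perturbation. Hence $d_{O\setminus K}(x,V)\le d(x,y)$ for $x\in\Omega\setminus K$. Theorem \ref{thm:ucp} shows that $w=0$ where $x\in\Omega\setminus K$ and $t+d(x,y)<T'$.

As $K$ has measure zero, the function $w$ vanishes almost everywhere in the open set $\{x\in\Omega,\ t+d(x,y)<T'\}$. So $\mu_\rho=Pw=0$ there. Letting $\rho$ tend to the Dirac mass at $0$ gives $\mu=0$ in this set. As $y$ ranges over $\Gout\setminus K$, these sets cover $(\R\times\Omega)\cap\{\Psi<T'\}$.
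\end{proof}

\subsection{Rectified beams}

\begin{lemma}\label{lem:ray}
Let $(S,\tau)$ be silent. Let $\gamma:[0,\ell]\to\Ob$ be a unit speed geodesic with $0<\ell<\iota$, $\gamma(0)\in S$ and $\gamma((0,\ell])\subset\Omega$. If $S=\Gin$, assume that $\gamma$ is transversal to $\partial\Omega$ at $\gamma(0)$. Then
\[
b(t_1,\gamma(\ell))=0\qquad\text{whenever}\quad\tau+\ell<t_1<T-\dout(\gamma(\ell)).
\]
\end{lemma}

\begin{proof}
\emph{Choice of the ray.} The hypotheses persist under small changes of the unit vector $(\gamma(\ell),\dot\gamma(\ell))$; when $S=\Gin$, the length $\ell$ varies continuously by transversality. Since $b$ is continuous and $\dout$ is Lipschitz, we may assume that $\dout$ is differentiable at $\gamma(\ell)$ and that $\dot\gamma(\ell)\ne-\nabla_g\dout(\gamma(\ell))$.

Put $t_0=t_1-\ell$, extend $\gamma$ as a geodesic of $\R^3$, and let $\vartheta(s)=(t_0+s,\gamma(s))$. As $\dout$ is $1$-Lipschitz for $d$, the function $\Psi\circ\vartheta$ is nondecreasing while $\gamma$ stays in $\Omega$. By our choice of $\gamma$, its derivative at $s=\ell$ is positive.

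Take $\epsilon>0$ so small that $\ell+5\epsilon<\iota$, $t_0-2\epsilon>\tau$, $t_1+2\epsilon<T$ and $\gamma((0,\ell+2\epsilon])\subset\Omega$. We also require that $\gamma([-2\epsilon,0))$ lies in $S$ if $S\subset\Omega$, and outside $\Ob$ if $S=\Gin$. Then choose $T'\le T$ with
\begin{equation}\label{eq:Tprime}
\Psi(\vartheta(\ell))<T'<\Psi(\vartheta(\ell+\epsilon)).
\end{equation}

\emph{The beam.} Use geodesic polar coordinates centered at $\gamma(-3\epsilon)$, with radius $s+3\epsilon$ and angle $\theta$. Then $\gamma$ is the ray $\theta=\theta_0$. Write $c^{-2}\mathrm{d}x=J\dd s\dd\theta$ and $\sigma=t-t_0-s$. The operator $c^2\Delta$ is the Laplacian of $g$ with respect to the measure $c^{-2}\mathrm{d}x$. Hence, for any amplitude $a$,
\[
P(e^{\ii\lambda\sigma}a)=e^{\ii\lambda\sigma}\Big(\ii\lambda c^{-2}\big(2\partial_ta+2\partial_sa+J^{-1}(\partial_sJ)a\big)+Pa\Big).
\]
The term in $\lambda$ vanishes for $a=J^{-1/2}\chi(\sigma,\theta)$. Here $\chi$ is any real smooth function supported in a small neighborhood of $(0,\theta_0)$.

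Let $\psi\in C_c^\infty((-2\epsilon,\ell+2\epsilon))$ be real and equal to $1$ on $[-\epsilon,\ell+\epsilon]$, and set $W_\lambda=\psi(s)e^{\ii\lambda\sigma}a$. Then
\[
PW_\lambda=F_\lambda^-+F_\lambda^++e^{\ii\lambda\sigma}\psi Pa,
\]
where $F_\lambda^-$ and $F_\lambda^+$ are the parts of $[P,\psi](e^{\ii\lambda\sigma}a)$ supported in $s\le-\epsilon$ and in $s\ge\ell+\epsilon$.

Let $u_\lambda$ solve $Pu_\lambda=F_\lambda^-$ in $\R\times\Omega$, with the same boundary value as $W_\lambda$ and with $u_\lambda=0$ for $t\le\tau$. Suppose that $\supp\chi$ is small enough. If $S\subset\Omega$, the boundary value is zero and $F_\lambda^-$ is supported in $(\tau,\infty)\times S$. If $S=\Gin$, then $F_\lambda^-=0$ over $\Ob$ and the boundary value is supported in $(\tau,\infty)\times S$. In both cases $u_\lambda$ and $\overline{u_\lambda}$ belong to $\mathcal U(S,\tau)$.

The difference $W_\lambda-u_\lambda$ has zero boundary value and is the sum of the waves generated by $F_\lambda^+$ and by $e^{\ii\lambda\sigma}\psi Pa$. By \eqref{eq:Tprime}, $\Psi>T'$ on $\supp F_\lambda^+$ when $\supp\chi$ is small, so the first wave vanishes in $\{\Psi<T'\}$. The second source tends weakly to zero in $L^2$ as $\lambda\to\infty$. The solution operator is bounded from $L^2$ to $H^1((0,T)\times\Omega)$, hence compact on $L^2$. Therefore
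\[
W_\lambda-u_\lambda\to0\quad\text{in }L^2\big(((0,T)\times\Omega)\cap\{\Psi<T'\}\big).
\]

\emph{The limit.} Let $h\in\mathcal H_{T'}$. By \eqref{eq:supp}, and because $|W_\lambda|^2=\psi^2\chi^2J^{-1}$ does not depend on $\lambda$,
\[
0=\lim_{\lambda\to\infty}I(u_\lambda,\overline{u_\lambda},h)
=\iint\chi(\sigma,\theta)^2\Big(\int\mathbf 1_\Omega\,\psi^2c^2\,b\,v^h\dd s\Big)\dd\sigma\dd\theta .
\]
The inner integral is continuous in $(\sigma,\theta)$ near $(0,\theta_0)$; when $S=\Gin$ this uses transversality. Letting $\chi^2$ concentrate at $(0,\theta_0)$, we obtain
\[
\int_{\{s:\,\gamma(s)\in\Omega\}}\psi(s)^2\,(c^2b\,v^h)(\vartheta(s))\dd s=0,\qquad h\in\mathcal H_{T'}.
\]
This says that $\int v^h\dd\mu=0$, where $\mu$ is the measure on $\vartheta$ with density $\mathbf 1_\Omega\psi^2c^2b$. By Lemma \ref{lem:wire} and \eqref{eq:Tprime}, $\mu$ vanishes near $\vartheta(\ell)$. Hence $b(\vartheta(\ell))=0$.
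\end{proof}

\subsection{Moving the sources}

\begin{lemma}\label{lem:move}
Let $(S,\tau)$ be silent, and let $O\subset\R^3$ be open, with $O\subset\Omega$ if $S\subset\Omega$ and $O\cap\partial\Omega\subset S$ if $S=\Gin$. Suppose that
\begin{equation}\label{eq:bzero}
b(t,x)=0\qquad\text{for }x\in O\cap\Omega,\quad\tau+d(x,S)<t<T-\dout(x).
\end{equation}
Let $x'\in O\cap\Omega$ be joined to $S$ by a path in $O\cap\Ob$ of length less than $\tau'-\tau$. Then $(S',\tau')$ is silent for some neighborhood $S'\subset\Omega$ of $x'$.
\end{lemma}

\begin{proof}
Put $V=S\cap O$ if $S\subset\Omega$, and $V=O\setminus\Ob$ if $S=\Gin$. Choose $S'\subset O\cap\Omega$ such that $d_O(x,V)$ and $d(x,S)$ are less than $\tau'-\tau$ on $S'$.

Fix $h\in\mathcal H_T$, and let $u\in\mathcal U(S,\tau)\cup\mathcal U(S',\tau')$. In both cases $u=0$ where $t\le\tau+d(x,S)$. We claim that
\begin{equation}\label{eq:claim}
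I(u,\cdot,h)=0\ \text{on }\mathcal U(S,\tau)\quad\Longrightarrow\quad I(u,\cdot,h)=0\ \text{on }\mathcal U(S',\tau').
\end{equation}
The function $buv^h$ vanishes near $t=0$ and $t=T$, and we extend it by zero to all times. Let $z$ solve $Pz=buv^h$ with zero boundary value and $z=0$ for $t\ge T$. For $u'$ in either class, Green's formula gives
\begin{equation}\label{eq:z}
I(u,u',h)=\int_\R\!\int_\Omega z\,Pu'\dd x\dd t-\int_\R\!\int_{\partial\Omega}u'\,\partial_\nu z\dd S\dd t .
\end{equation}
So the hypothesis in \eqref{eq:claim} says that $z=0$ on $(\tau,\infty)\times S$ if $S\subset\Omega$, and that $z$ has zero Cauchy data there if $S=\Gin$.

The support property of $u$, together with \eqref{eq:supp} and \eqref{eq:bzero}, shows that $buv^h=0$ on all of $\R\times(O\cap\Omega)$. After extension by zero when $S=\Gin$, the function $z$ therefore solves $Pz=0$ in $(\tau,\infty)\times O$ and vanishes on $(\tau,\infty)\times V$. By Theorem \ref{thm:ucp} with $t_+=\infty$, it vanishes on $(\tau',\infty)\times S'$. In view of \eqref{eq:z}, this proves \eqref{eq:claim}.

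Apply \eqref{eq:claim} first to all $u\in\mathcal U(S,\tau)$. Since $I$ is symmetric in its first two arguments, the conclusion is the hypothesis of \eqref{eq:claim} for all $u\in\mathcal U(S',\tau')$. A second application shows that $(S',\tau')$ is silent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $(t_*,x_*)\in\D$. Choose a unit speed path $\alpha:[0,L]\to\Ob$ with
\[
\alpha(0)\in\Gin,\qquad\alpha((0,L])\subset\Omega,\qquad\alpha(L)=x_*,\qquad L<t_* .
\]
Call $s\in(0,L]$ \emph{good} if for every $\tau>s$ there is a neighborhood $S\subset\Omega$ of $\alpha(s)$ such that $(S,\tau)$ is silent.

Let $O$ be a ball centered at $\alpha(0)$ with $O\cap\partial\Omega\subset\Gin$. If $O$ is small, each $x\in O\cap\Omega$ is joined to $\Gin$ by a geodesic normal to the boundary, of length $\din(x)<\iota$. Lemma \ref{lem:ray} gives \eqref{eq:bzero} for the silent pair $(\Gin,0)$. By Lemma \ref{lem:move}, some small $s_1>0$ is good.

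Fix $r>0$ such that $3r$ is less than $\iota$ and less than the distance from $\alpha([s_1,L])$ to $\partial\Omega$. Suppose that $s\ge s_1$ is good and that $s<s'<s+r$, $s'\le L$. Given $\tau'>s'$, choose $\tau$ with $s<\tau<\tau'-(s'-s)$. Let $O$ be the $d$-ball of radius $r$ about $\alpha(s)$, and let $S\subset O$ be a neighborhood of $\alpha(s)$ with $(S,\tau)$ silent. Any two distinct points of $O$ are joined by a minimizing geodesic in $\Omega$ of length less than $\iota$. So Lemma \ref{lem:ray} gives \eqref{eq:bzero} again. Lemma \ref{lem:move}, applied to the path $\alpha|_{[s,s']}$, shows that $s'$ is good.

After finitely many steps we find that $L$ is good. Take $\tau\in(L,t_*)$ and a silent pair $(S,\tau)$ with $x_*\in S$. Lemma \ref{lem:ray}, applied to a short geodesic in $S$ ending at $x_*$, gives $b(t_*,x_*)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
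If the second order linearizations coincide, then $\beta_1=\beta_2$ in $\D$ by \eqref{eq:second}, \eqref{eq:antider} and Proposition \ref{prop:key}. The reverse implication follows from \eqref{eq:second}, because $u^fu^{f'}\partial_t^2v^h$ vanishes outside $\D$ by \eqref{eq:supp}.

Now suppose that $\supp(\beta_1-\beta_2)$ misses $\{\din\le t\le T-\dout\}$. By compactness there is $\delta\in(0,1)$ such that each point of this support satisfies $t<\delta\din(x)$ or $t>T-\delta\dout(x)$. The solutions $p_1,p_2$ with a common boundary value $f$, and their difference $q=p_1-p_2$, satisfy
\begin{align*}
\partial_t^2\big((c^{-2}-\beta_1p_1)\,p_1\big)-\Delta p_1&=0,\\
\partial_t^2\big((c^{-2}-\beta_2(p_1+p_2))\,q\big)-\Delta q&=\partial_t^2\big((\beta_1-\beta_2)p_1^2\big).
\end{align*}
Regard these as linear equations for $p_1$ and $q$. For small $f$ their propagation speeds are at most $c/\delta$. Hence $p_1=0$ where $t<\delta\din(x)$, and the source in the second equation is supported where $t>T-\delta\dout(x)$. It follows that $q=0$ where $t<T-\delta\dout(x)$. Thus $\partial_\nu q=0$ on $(0,T)\times\Gout$.
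\end{proof}

\begin{remark}\label{rem:higher}
Replace $\beta p^2$ in \eqref{eq:main} by $\sum_{k=2}^N\beta_kp^k$, a nonlinearity of the kind studied in \cite{UZ}. Then the DtN map determines every $\beta_k$ in $\D$. Indeed, suppose that two such maps agree and that the coefficients of order less than $k$ agree in $\D$. The linearizations of the two solutions vanish for $t\le\din(x)$, and by finite speed of propagation those of order less than $k$ agree in $\{\Psi<T\}$. The $k$th order linearization then gives the hypothesis of Proposition \ref{prop:key} with $b=(\beta_k-\tilde\beta_k)(u^{f''})^{k-2}$, for every $f''$. Finally, at each point of $\D$ some $u^{f''}$ is nonzero. This is Lemma \ref{lem:wire} for a point mass, with time reversed and $\Gin$ in place of $\Gout$.
\end{remark}

\section{Recovery of the wave speed}\label{sec:speed}

In this section a subscript $j=1,2$ refers to the coefficients $(c_j,\beta_j)$.

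\subsection{The linear problem with coinciding sets}

The following result comes from the boundary control method \cite{B97,KKL}. We include a short proof of the form that we need. It pairs waves with harmonic functions, an idea from \cite{B87,PBK}, and it uses two published facts about a nonempty open set $\Gamma\subset\partial\Omega$.
\begin{enumerate}
\item[(i)] The functions $u^f(R,\cdot)$ with $f\in C_c^\infty((0,R)\times\Gamma)$ are dense in $L^2(\{d(x,\Gamma)<R\})$ \cite[Chapter 3]{KKL}.
\item[(ii)] The products of pairs of harmonic functions in $C^\infty(\Ob)$ that vanish on $\partial\Omega\setminus\Gamma$ span a dense subspace of $L^1(\Omega)$ \cite[Theorem 1.1]{DKSU}.
\end{enumerate}

\begin{proposition}\label{prop:bc}
Suppose that $\partial_\nu u_1^f=\partial_\nu u_2^f$ on $(0,2R)\times\Gamma$ for all $f\in C_c^\infty((0,R)\times\Gamma)$. Then the sets $E_j=\{x\in\Omega:d_j(x,\Gamma)<R\}$ coincide, and on them $c_1=c_2$ and $d_1(\cdot,\Gamma)=d_2(\cdot,\Gamma)$.
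\end{proposition}

\begin{proof}
We use real functions and write $(\cdot,\cdot)_j$ for the inner product of $L^2(\Omega,c_j^{-2}\mathrm{d}x)$. Let $\phi$ be harmonic as in (ii). Green's formula gives
\begin{align*}
(\partial_t^2-\partial_s^2)\big(u_j^f(t),u_j^{f'}(s)\big)_j&=\int_\Gamma\big(\partial_\nu u_j^f(t)\,f'(s)-f(t)\,\partial_\nu u_j^{f'}(s)\big)\dd S,\\
\partial_t^2\big(u_j^f(t),\phi\big)_j&=\int_\Gamma\big(\partial_\nu u_j^f(t)\,\phi-f(t)\,\partial_\nu\phi\big)\dd S .
\end{align*}
The right-hand sides do not depend on $j$ for $t,s<2R$, and the inner products vanish near $t=0$. Integrating, we see that $(u_j^f(R),u_j^{f'}(R))_j$ and $(u_j^f(R),\phi)_j$ do not depend on $j$.

By (i), the map $u_1^f(R)\mapsto u_2^f(R)$ therefore extends to a unitary map from $L^2(E_1,c_1^{-2}\mathrm{d}x)$ onto $L^2(E_2,c_2^{-2}\mathrm{d}x)$, which sends $\phi|_{E_1}$ to $\phi|_{E_2}$. Hence
\[
\int_\Omega(\mathbf 1_{E_1}c_1^{-2}-\mathbf 1_{E_2}c_2^{-2})\,\phi\phi'\dd x=0
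\]
for all harmonic $\phi,\phi'$ as in (ii). So $\mathbf 1_{E_1}c_1^{-2}=\mathbf 1_{E_2}c_2^{-2}$ almost everywhere, and by continuity $c_1=c_2$ on $E_1\cup E_2$. A path from $\Gamma$ that has length less than $R$ in one of the two metrics then has the same length in the other. This gives the remaining assertions.
\end{proof}

\subsection{Listening at the source}

To prove Theorem \ref{thm:speed}(b), we show that the measurements on $\Gout$ reveal the Neumann data on $\Gin$. A background wave $p$ changes the coefficient $\kappa=c^{-2}-2\beta p$, and $\partial_\nu\kappa$ can be found by boundary determination with oscillating data, a technique that goes back to \cite{KV}.

Let $(y,r)$ be Euclidean boundary normal coordinates, with $r$ the distance to $\partial\Omega$. Write $\mathrm{d}x=(1+\Theta r+O(r^2))\dd r\dd S(y)$.

\begin{lemma}\label{lem:bdry}
Let $\kappa_j>0$ and $m_j$ be smooth real functions on $[0,T]\times\Ob$, and let $N\subset(0,T)\times\partial\Omega$ be open. Suppose that over $N$
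\[
m_j=A_jr+B_jr^2+O(r^3),\qquad\text{where }A_1\text{ has no zeros}.
\]
For $f\in C_c^\infty(N)$ let $u_j$ solve $\partial_t^2(\kappa_ju_j)=\Delta u_j$, with boundary value $f$ and zero initial data. If
\[
\int_0^T\!\!\int_\Omega m_1|u_1|^2\dd x\dd t=\int_0^T\!\!\int_\Omega m_2|u_2|^2\dd x\dd t
\]
for all such $f$, then $A_1=A_2$, $B_1=B_2$, $\kappa_1=\kappa_2$ and $\partial_r\kappa_1=\partial_r\kappa_2$ on $N$.
\end{lemma}

\begin{proof}
We may shrink $N$ so that its closure lies in a coordinate patch $(t,y^1,y^2)$. Take
\[
f=\chi\,e^{\ii\lambda(y^1+\omega t)},\qquad\eta_j=\big(|\mathrm{d}y^1|^2-\omega^2\kappa_j|_{r=0}\big)^{1/2},
\]
with $\chi\in C_c^\infty(N)$ real and $\omega\in\R$ so small that $\eta_j>0$ on $\overline N$. We drop the index $j$ for the moment. We have
\[
\mathcal L(e^{\ii\lambda\varphi}a)=e^{\ii\lambda\varphi}\big(\lambda^2(\nabla\varphi\cdot\nabla\varphi-\kappa\varphi_t^2)a+\ii\lambda\mathcal Ta+\mathcal La\big),
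\]
where $\mathcal Ta=2\kappa\varphi_ta_t-2\nabla\varphi\cdot\nabla a+(\kappa\varphi_{tt}+2\kappa_t\varphi_t-\Delta\varphi)a$. Since $\eta\ne0$, the equations
\[
\nabla\varphi\cdot\nabla\varphi=\kappa\varphi_t^2,\qquad\mathcal Ta_0=0,\qquad\ii\mathcal Ta_k=-\mathcal La_{k-1}
\]
can be solved to any finite order in $r$ by polynomials in $r$ of the form
\[
\varphi=y^1+\omega t+\ii\eta r+qr^2+O(r^3),\qquad a_0=\chi+\zeta r+O(r^2),\qquad a_k=O(r)\quad(k\ge1).
\]
Cut off the amplitude $a=\sum\lambda^{-k}a_k$ to a thin layer in which $\operatorname{Im}\varphi\ge\eta r/2$. With enough terms, $\mathcal L(e^{\ii\lambda\varphi}a)=O(\lambda^{-4})$ in $L^2$. The energy estimate then gives $u=e^{\ii\lambda\varphi}a+O(\lambda^{-4})$ in $L^2$.

The coefficient of $r$ in the eikonal equation, and the first transport equation at $r=0$, read
\begin{equation}\label{eq:qz}
4\ii\eta q=\omega^2\partial_r\kappa+\cdots,\qquad\ii\eta\zeta+q\chi=\cdots .
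\end{equation}
The omitted terms depend on $\kappa$ only through $\kappa|_{r=0}$. Using $\int_0^\infty r^ke^{-2\lambda\eta r}\dd r=k!\,(2\lambda\eta)^{-k-1}$, we find
\begin{multline}\label{eq:expansion}
\int_0^T\!\!\int_\Omega m|u|^2\dd x\dd t=\int_N\frac{A\chi^2}{(2\lambda\eta)^2}\dd S\dd t\\
+\int_N\frac{2(B+A\Theta)\chi^2+4A\chi\operatorname{Re}\zeta-6A\chi^2\eta^{-1}\operatorname{Im}q}{(2\lambda\eta)^3}\dd S\dd t+O(\lambda^{-4}).
\end{multline}

As $\chi$ is arbitrary, the terms of order $\lambda^{-2}$ give $A_1/\eta_1^2=A_2/\eta_2^2$ for all small $\omega$. Taking $\omega=0$ yields $A_1=A_2=:A$. Taking $\omega\ne0$ then yields $\kappa_1=\kappa_2$ on $N$, so $\eta_1=\eta_2=:\eta$.

Write $[\,\cdot\,]$ for the difference between the values for $j=1$ and $j=2$. The omitted terms in \eqref{eq:qz} now agree, so
\[
[q]=-\frac{\ii\omega^2[\partial_r\kappa]}{4\eta},\qquad[\zeta]=\frac{\omega^2[\partial_r\kappa]\,\chi}{4\eta^2}.
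\]
The terms of order $\lambda^{-3}$ in \eqref{eq:expansion} therefore give
\[
2[B]+\frac52\,\frac{A\omega^2}{\eta^2}\,[\partial_r\kappa]=0\qquad\text{on }N .
\]
Taking first $\omega=0$ and then $\omega\ne0$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:listen}
Under the hypotheses of Theorem \ref{thm:speed}(b), $\partial_\nu u_1^f=\partial_\nu u_2^f$ on $(0,T_\Gamma)\times\Gamma$ for all $f\in C_c^\infty((0,\infty)\times\Gin)$.
\end{proposition}

\begin{proof}
We may take $f$ real. Let $(t_0,y_0)\in(0,T_\Gamma)\times\Gamma$, and choose $y'\in\Gout\setminus\{y_0\}$ with $t_0+d_1(y_0,y')<T$. Let $\Gamma'\subset\Gout$ be a neighborhood of $y'$ whose closure does not contain $y_0$. Let $N_0\subset(0,T)\times(\Gamma\setminus\overline{\Gamma'})$ be an arbitrarily small neighborhood of $(t_0,y_0)$ on which $t+d_1(y,y')<T$. By continuity it suffices to prove the equality on some nonempty open subset of $N_0$.

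There is a real $h\in C_c^\infty((-\infty,T)\times\Gamma')$ such that $\partial_t^2\partial_\nu v_1^h$ does not vanish identically on $N_0$. Otherwise \eqref{eq:antider} gives $\partial_\nu v_1^h=0$ on $N_0$ for all such $h$. By \eqref{eq:first}, $u_1^{f'}$ then has zero Cauchy data on $(-\infty,T)\times\Gamma'$ for every $f'\in C_c^\infty(N_0)$. Theorem \ref{thm:ucp} gives $u_1^{f'}=0$ where $t+d_1(x,y')<T$. This forces $f'=0$, which is absurd.

Fix such an $h$, and linearize as in Section \ref{sec:lin} at $f_0=\epsilon f$. Let $p_j$, $\kappa_j$ and $v_j$ be the resulting functions. For $\epsilon=0$ we have $v_1=v_1^h$. So there is a nonempty open $N\subset N_0$ on which $\partial_t^2\partial_\nu v_1$ has no zeros, for all small $\epsilon$.

On $N$ we have $v_j=0$. Also $\partial_rv_1=\partial_rv_2$ there by \eqref{eq:first}, and the equation for $v_j$ gives $\partial_r^2v_j=-\Theta\,\partial_rv_j$. Thus over $N$
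\[
\partial_t^2v_j=Xr+Yr^2+O(r^3),
\]
where $X$ and $Y$ do not depend on $j$ and $X$ has no zeros. Put $m_j=\beta_j\partial_t^2v_j$. Its coefficients are
\[
A_j=\beta_jX,\qquad B_j=\beta_jY+(\partial_r\beta_j)X,
\]
and $A_1$ has no zeros. By \eqref{eq:second}, applied to a boundary value and its complex conjugate, the hypothesis of Lemma \ref{lem:bdry} holds. The lemma gives $\beta_1=\beta_2$ and $\partial_r\beta_1=\partial_r\beta_2$ on $N$. It also shows that
\[
\partial_r\kappa_j=\partial_r(c_j^{-2})-2\epsilon f\,\partial_r\beta_j-2\beta_j\,\partial_rp_j
\]
does not depend on $j$ on $N$, for all small $\epsilon$. Differentiating at $\epsilon=0$ and dividing by $\beta_1$, we obtain $\partial_ru_1^f=\partial_ru_2^f$ on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}

(a) The first order linearizations of the two maps agree, so Proposition \ref{prop:bc} applies with $R=T/2$. It shows that $c_1=c_2$ on $E=\{d_1(x,\Gamma)<T/2\}$, and that both speeds define the same sets $E$ and $\D$. The difference $u_1^f-u_2^f$ has zero boundary value and satisfies
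\[
P_1(u_1^f-u_2^f)=(c_2^{-2}-c_1^{-2})\,\partial_t^2u_2^f .
\]
On the support of the right-hand side we have $x\notin E$ and $t\ge d_2(x,\Gamma)\ge T/2$, hence $t+d_1(x,\Gamma)\ge T$. By finite speed of propagation, $u_1^f=u_2^f$ in $\D$. Reversing time gives $v_1^h=v_2^h$ in $\D$.

At $f_0=0$ the integrand on the right of \eqref{eq:second} vanishes outside $\D$. So $\Lambda_{c_2,\beta_2}$ and $\Lambda_{c_1,\beta_2}$ have the same second order linearization, and Theorem \ref{thm:main} gives $\beta_1=\beta_2$ in $\D$.

(b) We may assume $T_\Gamma>0$. Propositions \ref{prop:listen} and \ref{prop:bc}, with $R=T_\Gamma/2$, give $c_1=c_2$ on $\{d_1(x,\Gamma)<T_\Gamma/2\}$. If this set contains $\Omega$, then Theorem \ref{thm:main} applies. \qed

\section{Conclusion}\label{sec:concl}

For a known wave speed, finite speed of propagation is the only obstruction to recovering the coefficient of nonlinearity in the Westervelt equation, wherever the sources and receivers are placed. The same is true for an unknown speed when the sources and receivers occupy the same set.

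For an unknown speed and disjoint sets, our result falls short of the natural statement, which is that $c$ is determined on all of $\{\din+\dout<T\}$ when $\beta$ has no zeros. We have not proved this. Nor does our argument recover $c$ from disjoint data when $\beta$ vanishes on $\Gin$. Finally, we obtain no stability estimate. Since the proof relies on unique continuation, one should expect such an estimate to be much weaker than the H\"older bound proved in \cite{W} under the foliation condition.

\end{document}
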